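# Universality of asynchronous spiking neural P systems with standard rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Spiking neural P systems are networks of counters, called neurons, that communicate by broadcasting identical spikes. In asynchronous mode, an enabled neuron may postpone firing for any amount of time. Since 2007, such systems have been known to generate all recursively enumerable sets if a rule may emit several spikes at once. The case of standard rules, which emit a single spike, was left open, and a negative answer was conjectured.

We show that the answer is positive. Every recursively enumerable set of vectors is generated by an asynchronous system with standard rules, with no delays, no forgetting rules and one rule per neuron. Only two neurons need to be "general", that is, to combine exact tests with periodic ones. We also prove that one such neuron is not enough.

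As in the undecidability proof of generalised soundness for reset workflow nets, errors leave an irreversible trace. We build a fixed gadget of 22 neurons that imposes a schedule on every halting computation.

## 1 Introduction

*Spiking neural P systems* were introduced by Ionescu, Păun and Yokomori [9], and are one of the main models of membrane computing. Such a system is a directed graph whose vertices, the *neurons*, hold indistinguishable tokens, the *spikes*. A rule of a neuron is enabled when the number of spikes in that neuron belongs to a given regular set. Firing the rule consumes a fixed number of spikes and sends one spike along each outgoing edge. Rules of this form are called *standard*. An *extended* rule may instead send several spikes along each edge.

In the original model, all neurons follow a global clock, and every enabled neuron must fire immediately. With this assumption, standard rules are *universal*: they generate all recursively enumerable sets of numbers [9].

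### 1.1 Asynchrony

Cavaliere, Egecioglu, Ibarra, Ionescu, Păun and Woodworth [5, 6] asked what happens when the obligation to fire is dropped. In their *asynchronous* mode, any subset of the enabled neurons may fire at each step. A neuron that waits can receive more spikes and become disabled. The result of a halting computation is the number of spikes emitted by each output neuron.

They proved that extended rules remain universal in this mode, and wrote:

> *The problem remains open for the case of restricted spiking neural P systems, whose rules can only produce one spike.* [5]

It has been conjectured that these systems are not universal (see [4]), and the obstacle is easy to describe. An extended rule can take a neuron from $n$ to $n+3$ spikes in one step, so different amounts can encode different instructions. With standard rules, the three spikes come from three firings, and the receiver may act on an incomplete instruction. Adding a neuron to watch for this error seems not to help. The watcher cannot tell who sent a spike, and may itself act too early or too late.

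### 1.2 Our contribution

We refute the conjecture: asynchronous systems with standard rules generate exactly the recursively enumerable subsets of $\mathbb N^d$ (Theorem 3.1). We need neither of the two other features of the model, delays and forgetting rules. Moreover, each neuron has a single rule, so timing is the only source of nondeterminism.

Neurons are classified in [6] as bounded, unbounded or general, and systems without general neurons are shown there not to be universal. Our construction has two general neurons, and we show that this is optimal (Theorem 4.1).

In letting errors leave an irreversible trace, we follow Blondin, Finkel, Hofman, Mazowiecki and Offtermatt [2, Section 3], who prove that generalised soundness is undecidable for reset workflow nets. Their net simulates a counter machine and is free to cheat. The reduction can be read as having three parts:

1. Before the simulation, the net takes on a *debt*, together with the budget needed to repay it.
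2. Cheating irreversibly destroys the means of repayment.
3. An *escape* transition is enabled for as long as some debt remains.

Hence, the net can get stuck only after a faithful simulation, although no transition ever detects an error.

In a spiking neural P system, the computations that get stuck are precisely those that produce a result. Our control of the *schedule* of the system can be described in similar terms. Eight clock neurons fire in cyclic order, two laps per round. During the first lap, every simulating neuron is disabled, so nothing can go wrong. By firing in this lap, seven of the clock neurons take on a debt, which they repay by firing in the second lap. A firing out of turn overfills one of them, and an overfilled clock neuron never fires again. Its debt then stays open, and keeps two other neurons enabled forever.

In [2], the debt is an unbounded number of tokens. This does not carry over directly, since a neuron cannot remove spikes from another one. Our debts are single bits, stored as parities, and they are renewed in every round.

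### 1.3 Further related work

Universality has been obtained for several stronger variants of the asynchronous model, among them:

- systems with a bound on the time for which an enabled rule may stay unused [12];
- systems in which prescribed sets of neurons are locally synchronized [14];
- systems with weighted synapses that can be created and deleted [4].

Each of these adds either a timing guarantee or a way of sending several spikes at once.

Two of our ingredients are classical. Discarding wrong guesses by making them non-halting is routine in membrane computing. Simulations whose errors cause an irreversible loss were used for reset nets and lossy counter machines [7, 10] well before [2]. Our clock plays a role similar to that of a network synchronizer [1], except that it cannot identify senders and constrains only the halting computations.

### 1.4 Paper organization

Section 2 defines the models. Section 3 proves universality through the intermediate notion of "driven runs": Section 3.1 shows that they simulate Minsky machines, and Section 3.2 builds the clock that enforces them. Section 4 treats systems with one general neuron.

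## 2 Preliminaries

We write $\mathbb N=\{0,1,\ldots\}$ and $[a..b]=\{a,\ldots,b\}$. A *progression* is a set $\{i+jp : j\in\mathbb N\}$ with $i\ge 0$ and *period* $p\ge 1$. A subset of $\mathbb N$ is *regular* if it is a finite union of singletons and progressions. These are the sets described by regular expressions over one letter.

### 2.1 Spiking neural P systems

A *system* $\Pi$ of dimension $d\ge 1$ consists of:

- a finite set $V$ of *neurons*, with distinct *output neurons* $o_1,\ldots,o_d$;
- a set of *synapses* $(u,v)\in V\times V$, where $u\ne v$;
- for each neuron, a finite set of *rules* $(E,c)$, where $c\ge1$ and the *guard* $E\subseteq\{c,c+1,\ldots\}$ is regular;
- an initial configuration $m_0$.

Here, a *configuration* is a mapping $m\colon V\to\mathbb N$, and $m(v)$ is the *content* of $v$. The rule $(E,c)$ is usually written $E/a^c\to a;0$. Thus, our systems are those of [6] with standard rules, no delays and no forgetting rules.

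A rule $(E,c)$ of $v$ is *enabled* in $m$ if $m(v)\in E$, and a neuron is enabled if one of its rules is. A *step* chooses a set $F$ of enabled neurons, which *fire*, and an enabled rule $(E_v,c_v)$ for each $v\in F$. Setting $c_v=0$ for $v\notin F$, the step leads to
$$
m'(v)=m(v)-c_v+|\{u\in F : (u,v)\text{ is a synapse}\}|.
$$

A *computation* is a finite sequence of steps from $m_0$. It is *halting* if no neuron is enabled in its last configuration. Its *result* is the vector whose $k$-th entry is the number of firings of $o_k$.

Let $\mathrm{Gen}(\Pi)$ be the set of results of halting computations. Let $\mathrm{Gen}_1(\Pi)\subseteq\mathrm{Gen}(\Pi)$ be the set of results of halting computations in which exactly one neuron fires at each step.

**Example 2.1.** Consider two initially empty neurons $u$ and $u'$, each with the single rule $(\{1,3,5,\ldots\},1)$. Suppose that the only synapses involving them are $(u,u')$, $(u',u)$ and $(c,u)$, for some other neuron $c$. We call this pair an *alarm on $c$*.

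A firing of $u$ or $u'$ moves one spike to the other. So, their total content equals the number of firings of $c$. If this number is odd, then one of the two is enabled. If it is even and neither has ever fired, then both are disabled. ∎

A neuron is *bounded* if all its guards are finite, and *unbounded* if all its guards are finite unions of progressions. Otherwise, it is *general*. Splitting each rule into one rule per singleton or progression gives the syntactic classes of [6].

### 2.2 Minsky machines

A *Minsky machine* $\mathcal M=(Q,\Delta,q_{\rm in},q_{\rm fin})$ with $d$ outputs is a finite automaton with two counters $x_1,x_2$ over $\mathbb N$. Its transitions have the form $(p,\mathtt{op},q)$, where $\mathtt{op}$ is one of $\mathtt{inc}_i$, $\mathtt{dec}_i$, $\mathtt{zero}_i$ with $i\in\{1,2\}$, or $\mathtt{out}_k$ with $k\in[1..d]$.

Operation $\mathtt{inc}_i$ increments $x_i$. Operation $\mathtt{dec}_i$ requires $x_i>0$ and decrements it. Operation $\mathtt{zero}_i$ requires $x_i=0$, and $\mathtt{out}_k$ does not affect the counters. We assume that $q_{\rm fin}\neq q_{\rm in}$ and that no transition leaves $q_{\rm fin}$.

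A run is *complete* if it starts in $q_{\rm in}$ with both counters at zero and ends in $q_{\rm fin}$. Its result is the vector whose $k$-th entry counts the operations $\mathtt{out}_k$. Let $\mathrm{Gen}(\mathcal M)$ be the set of results of complete runs.

**Lemma 2.2** ([11]; see also [8, Section 2]). *For every recursively enumerable set $X\subseteq\mathbb N^d$, one can construct a Minsky machine $\mathcal M$ with $\mathrm{Gen}(\mathcal M)=X$.*

Indeed, a machine with many counters can guess a vector, output it while storing it, and then semi-decide its membership in $X$. Minsky's encoding reduces the number of counters to two without affecting the outputs.

## 3 Standard rules are universal

Our main theorem is the following.

**Theorem 3.1.** *A set $X\subseteq\mathbb N^d$ is recursively enumerable iff $X=\mathrm{Gen}(\Pi)$ for some system $\Pi$. Moreover, $\Pi$ can be constructed so that every neuron has exactly one rule, at most two neurons are general, and $\mathrm{Gen}_1(\Pi)=\mathrm{Gen}(\Pi)$.*

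The proof goes through an idealized semantics, in which neurons fire one at a time and receive a regular supply of spikes.

Let $\Gamma$ be a system with a distinguished *stop neuron* $h$. A *turn* is a step in which exactly one neuron fires, followed by the addition of 12 spikes to every neuron. A *driven run* is a finite sequence of turns from the initial configuration, in which $h$ fires in no turn except possibly the last. It is *complete* if $h$ fires in its last turn. Let $\mathrm{Drv}(\Gamma)$ be the set of results of complete driven runs, where results count the firings of output neurons as before.

Let
$$
Z=\{n\in\mathbb N : n \bmod 12\in\{0,1\}\}.
$$
We say that $\Gamma$ is *aligned* if:

- **(A1)** every guard is a subset of $Z$;
- **(A2)** in every driven run, complete or not, all contents belong to $Z$ initially and after each turn;
- **(A3)** every initial content is at least 9.

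**Proposition 3.2.** *Given a Minsky machine $\mathcal M$, one can construct an aligned system $\Gamma$ with $\mathrm{Drv}(\Gamma)=\mathrm{Gen}(\mathcal M)$. Each neuron of $\Gamma$ has one rule, and at most two neurons are general.*

**Proposition 3.3.** *Given an aligned system $\Gamma$, one can construct a system $\Pi$ with*
$$
\mathrm{Gen}_1(\Pi)=\mathrm{Gen}(\Pi)=\mathrm{Drv}(\Gamma).
$$
*It consists of the neurons of $\Gamma$, with their rules unchanged, and 22 new neurons. Each new neuron has one rule and is not general.*

These two statements and Lemma 2.2 yield the system required by Theorem 3.1. Conversely, $\mathrm{Gen}(\Pi)$ is always recursively enumerable, as halting computations can be enumerated. It remains to prove the two propositions.

### 3.1 Driven runs simulate Minsky machines

We simulate one transition of the machine by a cycle of turns of fixed length. During a cycle, the supply adds one large unit to every neuron, and each firing removes one unit. So, a neuron keeps its value by firing once, decrements it by firing twice, and increments it by not firing. The supply also tells each neuron which turn of the cycle has been reached. This lets a single guard impose different conditions at different turns.

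*Proof of Proposition 3.2.* Let $\mathcal M=(Q,\Delta,q_{\rm in},q_{\rm fin})$. We call the elements of $Q\cup\{x_1,x_2\}$ *places*. A configuration of $\mathcal M$ gives each place a *value*: the current state has value 1, the other states have value 0, and the counters have their usual values.

We say that a transition $(p,\mathtt{op},q)$:

- *consumes* $p$, and also $x_i$ if $\mathtt{op}=\mathtt{dec}_i$;
- *produces* $q$, and also $x_i$ if $\mathtt{op}=\mathtt{inc}_i$;
- *tests* $x_i$ if $\mathtt{op}=\mathtt{zero}_i$.

A transition can be taken iff every place it consumes has a positive value and every place it tests has value zero. It subtracts one from each consumed place and adds one to each produced place. A tested place is neither consumed nor produced.

**Tasks.** The system $\Gamma$ has one neuron for each place, output neurons $o_1,\ldots,o_d$, and the stop neuron $h$. These are the *workers*. A *task* consists of a worker $w$, a set $S\subseteq\Delta$ and a set $C\subseteq\mathbb N$. We use the following tasks.

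| Task | Worker $w$ | Transitions in $S$ | $C$ |
|---|---|---|---|
| $\mathrm{take}(p)$, for each place $p$ | $p$ | those that consume $p$ | $\mathbb N\setminus\{0\}$ |
| $\mathrm{test}(x_i)$, for $i\in\{1,2\}$ | $x_i$ | those that test $x_i$ | $\{0\}$ |
| $\mathrm{spill}(p)$, for each place $p$ | $p$ | those that neither produce nor test $p$ | $\mathbb N$ |
| $\mathrm{emit}(k)$, for $k\in[1..d]$ | $o_k$ | those with operation $\mathtt{out}_k$ | $\mathbb N$ |
| $\mathrm{stop}$ | $h$ | those that enter $q_{\rm fin}$ | $\mathbb N$ |

Number the tasks row by row as $(w_i,S_i,C_i)$, for $i\in[0..K-1]$. A *cycle* consists of $2K$ turns, so it supplies $B=24K$ spikes to each neuron. For $\ell\ge-1$, $t\in[0..2K-1]$ and $\varphi\in\{0,1\}$, let
$$
\langle \ell,t,\varphi\rangle=(\ell+1)B+12t+\varphi .
$$
This number belongs to $Z$. It determines $\ell$, $t$ and $\varphi$, which we call its *level*, *position* and *flag*. For $C\subseteq\mathbb N$, let $\langle C,t,\varphi\rangle=\{\langle\ell,t,\varphi\rangle:\ell\in C\}$.

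**The system.** Besides the workers, $\Gamma$ has a *substitute* $s_i$ for each task $i$, and a *track neuron* $[\delta,i]$ for each $\delta\in\Delta$ and each task $i$. Every neuron has one rule:

| Neuron | Guard | Spikes consumed |
|---|---|---|
| $[\delta,0]$ | $\langle\mathbb N,0,0\rangle$ | $B$ |
| $[\delta,i]$, for $i\ge1$ | $\langle\mathbb N,2i,1\rangle$ | $B+1$ |
| $s_i$ | $\langle\mathbb N,2i+1,1\rangle$ | $B+1$ |
| worker $w$ | $\bigcup_{i\,:\,w_i=w}\langle C_i,2i+1,1\rangle$ | $B+1$ |

Neuron $[\delta,i]$ has a synapse to $w_i$ if $\delta\in S_i$, and to $s_i$ otherwise. If $i<K-1$, it also has a synapse to $[\delta,i+1]$. There are no other synapses. Initially, $q_{\rm in}$ holds $\langle1,0,0\rangle$ spikes and every other neuron holds $\langle0,0,0\rangle$.

Conditions (A1) and (A3) clearly hold. All neurons other than $x_1$ and $x_2$ are unbounded.

**Correctness.** A turn affects contents as follows:

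- The neuron that fires loses one level and ends with flag 0.
- A neuron with flag 0 that receives a spike along a synapse gets flag 1.
- The supply increments every position, except that position $2K-1$ becomes 0 and the level increases by one.

A configuration of $\Gamma$ *encodes* a configuration $\gamma$ of $\mathcal M$ if all positions and flags are 0, all levels are nonnegative, and the level of each place is its value in $\gamma$. The initial configuration of $\Gamma$ encodes that of $\mathcal M$.

**Claim 3.4.** *Let $m$ encode $\gamma$. The neurons enabled in $m$ are exactly the $[\delta,0]$ with $\delta\in\Delta$. Once one of them fires, the rest of the cycle is determined, and:*

1. *all contents remain in $Z$;*
2. *the cycle can be finished iff $\delta$ can be taken in $\gamma$;*
3. *if it is finished, then it leads to an encoding of the successor of $\gamma$ under $\delta$;*
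4. *in a finished cycle, $o_k$ fires once if $\delta$ has operation $\mathtt{out}_k$, and otherwise does not fire;*
5. *$h$ can fire only in the last turn, and it fires in a finished cycle iff $\delta$ enters $q_{\rm fin}$.*

*Proof.* Only the guards of the neurons $[\delta,0]$ allow position 0. At every other position, a neuron needs flag 1 to fire.

Suppose that $[\delta,i]$ fires at position $2i$ while all other flags are 0, as is the case for $i=0$. This raises the flag of exactly one of $w_i$ and $s_i$, and the flag of $[\delta,i+1]$ if that neuron exists. The latter cannot fire at position $2i+1$. So, the only candidate for the next turn is $w_i$ if $\delta\in S_i$, and $s_i$ otherwise. If the candidate is disabled, no further turn is possible. If it fires, its flag is lowered and no flag is raised. For $i<K-1$, the only candidate at position $2i+2$ is then $[\delta,i+1]$.

By induction, the cycle is determined by $\delta$, and no spike is sent along a synapse to a neuron with flag 1. This proves (1), (4) and (5).

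A neuron that is not a place is a candidate at most once per cycle. Its level is then still nonnegative, so it is enabled. After the last supply of the cycle, its level is again nonnegative.

Now consider a place $p$ of value $n$. Its tasks occur in the order take, test, spill.

- If $\delta$ consumes $p$, then $p$ is the candidate for $\mathrm{take}(p)$ at level $n$. It is enabled iff $n\ge1$.
- If $\delta$ tests $p$, then $p$ is the candidate for $\mathrm{test}(p)$, still at level $n$. It is enabled iff $n=0$.
- If $p$ is the candidate for $\mathrm{spill}(p)$, then it has not been tested. Its level is $n$, or $n-1\ge0$ after a successful take. So, it is enabled.

This proves (2). Finally, if $\delta$ produces $p$, then $p$ fires for neither test nor spill. Otherwise, it fires for exactly one of them. The supply adds one level per cycle. Thus, the final level of $p$ is $n$, minus one if $p$ is consumed, plus one if $p$ is produced. This proves (3). ∎

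Applying Claim 3.4 cycle by cycle gives (A2). It also shows that complete driven runs of $\Gamma$ correspond to complete runs of $\mathcal M$, with the same results. This completes the proof of Proposition 3.2. ∎

### 3.2 Halting computations follow the clock

We now implement driven runs in the asynchronous semantics. The 12 spikes of the supply have to be delivered by separate firings. We must ensure that exactly one neuron of $\Gamma$ fires per delivery, and that it fires at the right moment.

*Proof of Proposition 3.3.* Let $\Gamma$ be aligned, with neurons $V$, stop neuron $h$ and initial configuration $m_0$.

**The system.** We keep the rules, synapses and output neurons of $\Gamma$. Each $v\in V$ starts with $m_0(v)-9$ spikes, which is possible by (A3).

We add eight *clock neurons* $c_0,\ldots,c_7$. Let $p_4=16$, and let $p_j=8$ for $j\ne4$. Neuron $c_j$ starts with $p_j-1-j$ spikes and has the single rule
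$$
(\{p_j-1\},\;p_j-1).
$$
The clock neurons and the neurons of $V$ are called *main* neurons. We add:

- a synapse from every main neuron to every clock neuron other than itself, except that there is no synapse from $h$ to $c_0$;
- a synapse from each of the six *feeders* $c_0,c_1,c_2,c_5,c_6,c_7$ to every neuron of $V$;
- an alarm on $c_j$, as in Example 2.1, for each $j\ne4$.

This adds 8 bounded and 14 unbounded neurons. Alarms send no spikes to main neurons.

A turn of $\Gamma$ from $m$ to $m'$, in which $v$ fires, is meant to be implemented by the following *round* of two *laps*:
$$
\underbrace{c_0\;c_1\;c_2\;c_3\;c_4\;c_5\;c_6\;c_7}_{\text{debts are opened}}\quad
\underbrace{c_0\;c_1\;c_2\;c_3\;v\;c_5\;c_6\;c_7}_{\text{debts are repaid}}. \tag{$\star$}
$$
The table below lists the contents of $V$ just before each firing. Here, $m-e$ stands for the mapping $u\mapsto m(u)-e$.

| Firing | $c_0$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ or $v$ | $c_5$ | $c_6$ | $c_7$ |
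|---|---|---|---|---|---|---|---|---|
| First lap | $m-9$ | $m-8$ | $m-7$ | $m-6$ | $m-6$ | $m-6$ | $m-5$ | $m-4$ |
| Second lap | $m-3$ | $m-2$ | $m-1$ | $m$ | $m$ | $m'-12$ | $m'-11$ | $m'-10$ |

The round ends with contents $m'-9$. We first show that the neurons of $V$ are disabled during most of it.

**Claim 3.5.** *Let $m$ be a configuration of a driven run of $\Gamma$, and let $e\in[2..10]$. If the contents of $V$ are $m-e$, then no neuron of $V$ is enabled.*

*Proof.* By (A2), $m(v)\bmod 12\in\{0,1\}$. Hence $(m(v)-e)\bmod 12\in[2..11]$, and we conclude by (A1). ∎

At any point of a computation of $\Pi$, let $f(v)$ be the number of times that $v$ has fired. The *time* $T$ is the sum of $f(v)$ over all main neurons. The *due times* of the clock neurons are
$$
D_0=8f(c_0)+f(h)\qquad\text{and}\qquad D_j=j+p_jf(c_j)\quad\text{for } j\in[1..7].
$$

**Claim 3.6.** *Neuron $c_j$ is enabled iff $T=D_j$.*

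*Proof.* For $j\ne0$, neuron $c_j$ has received $T-f(c_j)$ spikes and consumed $(p_j-1)f(c_j)$. Its content is therefore
$$
(p_j-1-j)+T-p_jf(c_j)=(p_j-1)+(T-D_j).
$$
Neuron $c_0$ misses the $f(h)$ spikes sent by $h$, so its content is $(p_0-1)+(T-D_0)$. ∎

In particular, a clock neuron whose due time has passed holds too many spikes, and never fires again. In a halting computation, this cannot happen while its debt is open.

**Claim 3.7.** *Let $j\neq4$. If $f(c_j)$ is odd at some point of a halting computation, then $c_j$ fires again later.*

*Proof.* Otherwise, $f(c_j)$ is odd in the last configuration. By Example 2.1, a neuron of the alarm on $c_j$ is enabled there. ∎

Let $\rho$ be a driven run of $\Gamma$ with $n$ turns, ending in $m$. A point of a computation of $\Pi$ is a *checkpoint for $\rho$* if:

- the contents of $V$ are $m-9$;
- each neuron of $V$ has fired as often as in $\rho$;
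- $f(c_4)=n$, and $f(c_j)=2n$ for $j\ne4$.

The initial point is a checkpoint for the empty run. At a checkpoint, we have $T=16n$ and $D_j=16n+j$ for $j\ge1$. Moreover, $D_0=16n$ if $\rho$ is not complete, and $D_0=16n+1$ if it is. By Claims 3.5 and 3.6,
$$
\text{no main neuron is enabled at a checkpoint for a complete run.} \tag{$\dagger$}
$$

**Claim 3.8.** *Suppose that a halting computation reaches a checkpoint for a driven run $\rho$ that is not complete. Then it later reaches a checkpoint for a driven run that extends $\rho$ by one turn.*

*Proof.* Let $\rho$ have $n$ turns and end in $m$, and let $\tau=16n$. We ignore steps in which no main neuron fires, as they change neither the time nor the contents of main neurons. Every remaining step increases the time by the number of main neurons that fire in it. In particular, at most one such step starts at any given time. We say that a neuron fires *alone* if no other main neuron fires in the same step.

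*First lap.* We show by induction on $j\in[0..7]$ that $c_j$ fires alone at time $\tau+j$. Suppose that $c_0,\ldots,c_{j-1}$ have done so. Their due times are now at least $\tau+8$, while $D_i=\tau+i$ for $i\ge j$. The contents of $V$ are $m-e$ for some $e\in[4..9]$. By Claims 3.5 and 3.6, $c_j$ is the only enabled main neuron. Since the computation is halting, it must continue, and $c_j$ fires alone.

*Second lap.* At time $\tau+8$, the contents of $V$ are $m-3$. We have $D_4=\tau+20$, and $D_j=\tau+8+j$ for $j\ne4$. As before, $c_0$ is the only enabled main neuron, and it fires alone.

For $j\in\{1,2,3,5,6,7\}$, the number $f(c_j)=2n+1$ is odd. By Claim 3.7, $c_j$ fires again. Its due time does not change until then. So, by Claim 3.6, it fires in a step that starts at time $\tau+8+j$. Hence, there are steps starting at each of the times
$$
\tau+9,\quad\tau+10,\quad\tau+11,\quad\tau+13,\quad\tau+14,\quad\tau+15,
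$$
and they contain $c_1,c_2,c_3,c_5,c_6,c_7$ respectively. It follows that $c_1$, $c_2$, $c_5$ and $c_6$ fire alone. It also follows that exactly two main firings take the time from $\tau+11$ to $\tau+13$, one of which is that of $c_3$.

Consider the other firing. It happens either together with that of $c_3$, or in the next step. It is not the firing of a clock neuron: those that have already fired in this lap are due at time $\tau+16$ or later, and $c_4,\ldots,c_7$ are due at time $\tau+13$ or later. So, it is the firing of some $v\in V$.

Exactly nine feeder firings have occurred since the checkpoint, and $c_3$ is not a feeder. Thus, the contents of $V$ are $m$ when $v$ fires, whether or not it fires together with $c_3$. This firing therefore defines a turn of $\Gamma$ from $m$ to some $m'$, and leaves $V$ with contents $m'-12$. Let $\rho'$ be $\rho$ extended by this turn. It is a driven run, since $h$ does not fire in $\rho$.

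At time $\tau+15$, the contents of $V$ are $m'-10$. By Claim 3.5 applied to $m'$, no neuron of $V$ is enabled. Every clock neuron other than $c_7$ is due at time $\tau+16$ or later. So, $c_7$ fires alone, and we reach a checkpoint for $\rho'$. ∎

Since $\mathrm{Gen}_1(\Pi)\subseteq\mathrm{Gen}(\Pi)$, two inclusions remain to be shown.

**$\mathrm{Gen}(\Pi)\subseteq\mathrm{Drv}(\Gamma)$.** Consider a halting computation, and apply Claim 3.8 repeatedly from its initial point. As the computation is finite, it reaches a checkpoint for a complete driven run $\rho$. By $(\dagger)$, no main neuron fires afterwards. So, the computation has the same result as $\rho$.

**$\mathrm{Drv}(\Gamma)\subseteq\mathrm{Gen}_1(\Pi)$.** Consider a complete driven run $\rho$. For each of its turns, execute the round $(\star)$ one firing at a time, and never fire an alarm neuron. Each clock neuron fires at its due time. The neuron $v$ fires when the contents of $V$ are those at the start of its turn in $\rho$. Hence, all steps are valid.

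The computation ends at a checkpoint for $\rho$, where no main neuron is enabled by $(\dagger)$. Each $c_j$ with $j\ne4$ has fired an even number of times, so the alarms are disabled too. The computation is thus halting, and it has the same result as $\rho$. This completes the proofs of Proposition 3.3 and Theorem 3.1. ∎

**Remark 1.** The equality $\mathrm{Gen}_1(\Pi)=\mathrm{Gen}(\Pi)$ makes the theorem independent of how much simultaneity is allowed. For example, $\Pi$ generates the same set if at most $k$ neurons may fire per step, for any $k\ge1$.

**Remark 2.** Our output neurons have synapses to the clock. If output neurons are required to have no outgoing synapses, attach to each $o_k$ a new, initially empty neuron with rule $(\mathbb N\setminus\{0\},1)$, and use it as the output instead. In a halting computation, it fires exactly as often as $o_k$.

## 4 Two general neurons are necessary

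The number of general neurons in Theorem 3.1 cannot be lowered.

**Theorem 4.1.** *If $\Pi$ has at most one general neuron, then $\mathrm{Gen}(\Pi)$ is decidable.*

We follow the approach of [6], where systems without general neurons are simulated by counter automata without zero-tests. The general neuron is handled by the following result.

**Lemma 4.2** ([13, 3]). *Consider finite automata with counters over $\mathbb N$ that can be incremented and decremented, and of which only one can be tested for zero. Given such an automaton and two configurations, it is decidable whether the second is reachable from the first.*

*Proof of Theorem 4.1.* Write each guard as a finite union of singletons and progressions, using only singletons for bounded neurons and only progressions for unbounded ones. By splitting progressions, we may assume that they all have the same period $p$. Let $\theta$ exceed all the singletons and the least elements of all the progressions. For $n\ge\theta$, a guard contains $n$ iff it contains $n+p$.

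Given $y\in\mathbb N^d$, we build an automaton with one counter for each neuron that is not bounded. This counter holds the content of the neuron. The control state stores:

- the residue of each counter modulo $p$;
- the number $\min(m(v),\theta)$ for each bounded neuron $v$, where $m$ is the current configuration;
- the number of firings of each $o_k$, which is not allowed to exceed $y_k$.

The second item can be maintained because a bounded neuron with at least $\theta$ spikes never fires again.

To simulate a step, the automaton guesses the neurons and rules involved, checks all their guards, and then updates the contents. Guards of bounded neurons are checked in the control state. To check that a counter belongs to $\{i+jp:j\in\mathbb N\}$, the automaton checks its residue, subtracts $i$, and adds $i$ back. To check that a counter equals $i$, it subtracts $i$, tests for zero, and adds $i$ back. The last check is needed only for the general neuron.

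Between two steps, the automaton may enter a final phase, provided that the recorded output is $y$ and no bounded neuron is enabled. For each counter, it guesses a number $n<\theta+p$ that belongs to no guard of the corresponding neuron, and subtracts $n$. If $n\ge\theta$, it may further subtract $p$ any number of times. It then moves to a final state.

This phase can empty a counter iff the corresponding neuron is disabled. Hence, $y\in\mathrm{Gen}(\Pi)$ iff the final state is reachable with all counters at zero. This is decidable by Lemma 4.2. ∎

The proof does not use the fact that a firing sends exactly one spike along each synapse. So, it also applies to delay-free systems with extended rules and forgetting rules.

## 5 Conclusion

We have shown that asynchronous spiking neural P systems with standard rules are universal, which answers the question raised in [5, 6]. One rule per neuron suffices. Among delay-free systems, exactly two general neurons are needed, whether rules are standard or extended.

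The proof controls timing by a mechanism resembling one used for reset workflow nets [2]. Scheduling errors remain possible, but each of them leaves a debt that cannot be repaid, and an open debt prevents halting.

### 5.1 Other future work

We have not tried to minimize the number of neurons, and we do not know the least number that gives universality.

Our construction also relies on the usual convention that only halting computations count: a badly timed firing can make halting impossible. One could require that a halting configuration stay reachable from every reachable configuration, in analogy with the soundness of workflow nets. We leave open which sets are generated under this requirement.

## References

[1] B. Awerbuch. Complexity of network synchronization. *Journal of the ACM* 32(4), 1985.

[2] M. Blondin, A. Finkel, P. Hofman, F. Mazowiecki and P. Offtermatt. Soundness of reset workflow nets. In *Proc. LICS*, 2024.

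[3] R. Bonnet. The reachability problem for vector addition system with one zero-test. In *Proc. MFCS*, 2011.

[4] F. G. C. Cabarle, H. N. Adorna and M. J. Pérez-Jiménez. Asynchronous spiking neural P systems with structural plasticity. In *Proc. UCNC*, 2015.

[5] M. Cavaliere, O. Egecioglu, O. H. Ibarra, M. Ionescu, Gh. Păun and S. Woodworth. Asynchronous spiking neural P systems: decidability and undecidability. In *Proc. DNA 13*, 2007.

[6] M. Cavaliere, O. H. Ibarra, Gh. Păun, O. Egecioglu, M. Ionescu and S. Woodworth. Asynchronous spiking neural P systems. *Theoretical Computer Science* 410(24–25):2352–2364, 2009.

[7] C. Dufourd, A. Finkel and Ph. Schnoebelen. Reset nets between decidability and undecidability. In *Proc. ICALP*, 1998.

[8] R. Freund and Gh. Păun. How to obtain computational completeness in P systems with one catalyst. In *Proc. MCU*, EPTCS 128:47–61, 2013.

[9] M. Ionescu, Gh. Păun and T. Yokomori. Spiking neural P systems. *Fundamenta Informaticae* 71(2–3), 2006.

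[10] R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297, 2003.

[11] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[12] L. Pan, J. Wang and H. J. Hoogeboom. Limited asynchronous spiking neural P systems. *Fundamenta Informaticae* 110, 2011.

[13] K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electronic Notes in Theoretical Computer Science* 223, 2008.

[14] T. Song, L. Pan and Gh. Păun. Asynchronous spiking neural P systems with local synchronization. *Information Sciences* 219, 2013.
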